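\documentclass[pra,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dl}{\Delta^{\leftarrow}}
\newcommand{\Dr}{\Delta^{\rightarrow}}

\begin{document}

\title{Complete relations for the monogamy deficits of quantum discord in multipartite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum discord has two monogamy deficits, according to which side is measured. For tripartite pure states they are known to be connected by linear identities. We determine all continuous, dimension-independent relations that they obey. For tripartite pure states, the closure of the joint range of all entropies, discords and entanglements of formation is an explicit polyhedral cone. Each point of the cone is realized in dimension $d$ up to an error $O(\log\log d)$, and this order is optimal. For pure or mixed states of any number of parties, we give necessary and sufficient conditions on the discords and classical correlations between one party and the others. The two deficits of a party, in units of its entropy, fill a square for pure states and a pentagon for mixed states. The $2N$ deficits of a pure state of $N\ge4$ parties obey exactly one relation. The main tool is a short key that makes prescribed local measurements nearly optimal for all parties at once.
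\end{abstract}

\maketitle

\section{Introduction}

Entanglement is not the only nonclassical feature of the correlations in a quantum state. Quantum discord, the part of the mutual information that is lost when one side is measured, can be positive even for separable states \cite{OZ,HV,Modi}. It depends on the measured side, and it is defined by an optimization that can rarely be done in closed form. General relations between the discords of different subsystems are therefore valuable.

The best known relations of this kind are monogamy inequalities, which limit how much correlation one party can share with several others \cite{CKW}. Discord violates the usual inequality for both choices of the measured side \cite{Prabhu,Giorgi,Ren,Streltsov}. Liu, Li, Yang and Fan \cite{Liu} studied the two corresponding deficits together. They showed that for tripartite pure states each type is a linear combination of the other type, and they restated the sign of a deficit in terms of interaction information. Further conservation laws follow from the Koashi--Winter relation \cite{KW,Fanchini}, and Ferreira \emph{et al.}\ extended them to many parties \cite{Ferreira}. Entropic lower bounds on one deficit are given in Ref.~\cite{KD}, and the squared discord is monogamous for pure states of three qubits \cite{Bai}. In large dimension, random states can have nearly maximal entanglement of formation with little mutual information \cite{HLW}, which rules out a broad class of monogamy inequalities for that measure \cite{Lancien}.

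These works supply individual relations and individual counterexamples. They do not tell us whether further relations exist. For the von Neumann entropy, this question is posed by asking for the closure of the set of all entropy vectors \cite{Pippenger}. In this paper we answer the same question for the monogamy deficits. We first find the full joint range of the entropies and discords of a tripartite pure state (Theorem~\ref{t:three}). We then treat one party surrounded by any number of others, for both pure and mixed states (Theorem~\ref{t:star}). Finally we obtain the complete connection between the two deficits of one party (Theorem~\ref{t:polygon}), the complete connection among the deficits of all parties of a pure state (Theorem~\ref{t:all}), and all linear conservation laws (Theorem~\ref{t:laws}).

The difficulty lies in constructing states for which many optimizations over measurements can be controlled at the same time. We use information locking \cite{DHLST,HLSW,FHS}, whose link with discord is discussed in Ref.~\cite{Boixo}. Locking by random diagonal phases is due to Lupo, Wilde and Lloyd \cite{LWL}. Here we need a version that protects the entanglement across every cut and leaves one chosen measurement intact. We prove it below.

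\section{The monogamy deficits for tripartite pure states}

\subsection{The two deficits and their known connection}

All systems are finite dimensional, and $\log$ is to base 2. For disjoint sets $X,Y$ of parties, let
\begin{equation}
M(X|Y)=\min\sum_m p_m S(\rho_{X|m}),
\end{equation}
where the minimum is over POVMs on $Y$. Rank-one POVMs suffice, by concavity of the entropy. The classical correlation and the discord are
\begin{equation}\label{JD}
J(X|Y)=S(X)-M(X|Y),\qquad D(X|Y)=I(X:Y)-J(X|Y).
\end{equation}
The measured side is always written second. Thus $D(A|B)$ and $D(B|A)$ are the quantities $D^{\leftarrow}(\rho_{AB})$ and $D^{\rightarrow}(\rho_{AB})$ of Ref.~\cite{Liu}.

We use the following standard facts \cite{Modi}. Both $J$ and $D$ are nonnegative. A channel on either side cannot increase $J$, and a channel on the unmeasured side cannot increase $D$. For a pure state of $XYZ$, the Koashi--Winter relation \cite{KW} gives
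\begin{equation}\label{KW}
M(X|Y)=M(Z|Y)=E(X:Z),\qquad J(X|Y)+D(Z|Y)=S(Y),
\end{equation}
where $E$ is the entanglement of formation. In particular, $J(X|Y)$ and $D(X|Y)$ never exceed $S(Y)$.

For parties $A,B_1,\dots,B_n$, with $B=B_1\cdots B_n$, the two deficits of $A$ are
\begin{equation}
\Dl_A=D(A|B)-\sum_{i}D(A|B_i),\qquad \Dr_A=D(B|A)-\sum_{i}D(B_i|A).
\end{equation}
For a pure state of three parties $A,B,C$, write $a,b,c$ for the local entropies and put $e_A=E(B:C)$, $e_B=E(A:C)$, $e_C=E(A:B)$. By Eq.~(\ref{KW}), these six numbers determine all the other quantities. Up to permutations,
\begin{equation}\label{six}
\begin{aligned}
J(B|A)&=b-e_A, & D(B|A)&=a-c+e_A,\\
\Dr_A&=b+c-a-2e_A,\qquad & \Dl_A&=a-e_B-e_C .
\end{aligned}
\end{equation}
The last line gives the connection found in Ref.~\cite{Liu},
\begin{equation}\label{liu}
\Dl_A=\tfrac12\left(\Dr_B+\Dr_C\right).
\end{equation}

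Given a list of such quantities, we call a vector \emph{attainable} if it is a limit of their values on a sequence of states, with no bound on the dimensions. A continuous equation or inequality that does not involve the dimensions holds for all states if and only if it holds for all attainable vectors. To find the attainable set is therefore to find all such relations, linear or not.

\subsection{Making prescribed measurements optimal}

We first show that if the vectors of a basis are highly entangled, then a few sign patterns make every superposition of them highly entangled on average. The proof uses convex concentration for random signs, in the manner of fast dimension reduction \cite{AL}. The inequality we need is the following \cite[Theorem 6.10]{BLM}. If $f$ is convex and $\kappa$-Lipschitz on a cube $[-1,1]^q$, and its arguments are independent random signs, then
\begin{equation}\label{conc}
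\Pr(f>\mathbb{E}f+t)\le e^{-t^2/(8\kappa^2)} .
\end{equation}

\begin{lemma}\label{l:signs}
Let $\Lambda\ge3$ be an integer, $K=24\Lambda^4$, $d\le2^\Lambda$ and $0\le\ell\le\Lambda$. Let $W:\mathbb{C}^d\to\mathcal{H}_X\otimes\mathcal{H}_Z$ be an isometry such that, for each basis vector $|x\rangle$, the reduced state of $W|x\rangle$ on $X$ has purity at most $2^{-\ell}$. Let $U_1,\dots,U_K$ be diagonal matrices with independent, uniformly random signs on the diagonal. With probability at least $1-2^{-\Lambda}$, every unit vector $\phi$ satisfies
\begin{equation}\label{avg}
\frac1K\sum_{k}S(X)_{WU_k\phi}\ge\ell-6\log\Lambda-6 .
\end{equation}
\end{lemma}

\begin{proof}
Put $m=\lfloor2^\ell\Lambda^{-6}\rfloor$. If $m=0$, the right side of (\ref{avg}) is negative, so assume $m\ge1$. Regard $W\phi$ as a matrix $G(\phi)$. Then $G(\phi)G(\phi)^\dagger$ is the reduced state on $X$, and $\|G(\phi)\|_2=\|\phi\|$, where $\|\cdot\|_p$ is the Schatten norm. Define the norm $\|G\|_{(m)}=\max_P\|PG\|_2$, where $P$ runs over projectors of rank at most $m$. Its square is the sum of the $m$ largest eigenvalues of $GG^\dagger$. Hence $\|G\|_{(m)}\le\|G\|_2$ and $\|G\|_{(m)}^4\le m\Tr(GG^\dagger)^2$. We shall bound the norm
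\[
g(\phi)=\frac1K\sum_k\|G(U_k\phi)\|_{(m)} .
\]

First let $w$ be a \emph{sign vector}, that is, a vector with $r$ entries $\pm r^{-1/2}$ for some $r$, and all other entries zero. Put $G_x=G(|x\rangle)$, so that $\|G_x\|_4^4\le2^{-\ell}$. By H\"older's inequality, $|\Tr G_{x_1}G_{x_2}^\dagger G_{x_3}G_{x_4}^\dagger|\le2^{-\ell}$. In the expectation of $\Tr(GG^\dagger)^2$ for $G=G(U_kw)$, only terms whose four indices coincide in pairs survive. Their total weight is at most $3\|w\|^4=3$. Jensen's inequality gives
\[
\mathbb{E}\,g(w)\le(3m2^{-\ell})^{1/4}\le2\Lambda^{-3/2}.
\]
As a function of the $Kd$ diagonal entries, $g(w)$ is convex. If the diagonal of $U_k$ changes by a vector $\delta_k$, then $g(w)$ changes by at most
\[
\frac1{K\sqrt r}\sum_k\|\delta_k\|\le\frac1{\sqrt{Kr}}\Big(\sum_k\|\delta_k\|^2\Big)^{1/2}.
\]
Taking $t=\Lambda^{-3/2}$ in (\ref{conc}), we find that $g(w)>3\Lambda^{-3/2}$ has probability at most $e^{-3\Lambda r}\le2^{-4\Lambda r}$. There are at most $(2d)^r\le2^{2\Lambda r}$ sign vectors with $r$ nonzero entries. So, except with probability $\sum_{r\ge1}2^{-2\Lambda r}\le2^{-\Lambda}$, all sign vectors satisfy $g(w)\le3\Lambda^{-3/2}$. Assume this from now on.

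Let $\phi$ be real, let $\phi_1^*\ge\dots\ge\phi_d^*$ be the moduli of its entries, and put $\phi_{d+1}^*=0$. Then $\phi=\sum_r(\phi_r^*-\phi_{r+1}^*)\sqrt r\,w_r$, where the sign vector $w_r$ carries the signs of the $r$ largest entries. The coefficients are nonnegative, and their sum is
\[
\sum_r\phi_r^*\big(\sqrt r-\sqrt{r-1}\big)\le\sum_r\frac{\phi_r^*}{\sqrt r}\le\|\phi\|\sqrt{1+\ln d}\le\|\phi\|\sqrt{2\Lambda}.
\]
Splitting a complex unit vector into real and imaginary parts costs a factor $\sqrt2$. Thus $g(\phi)\le6/\Lambda$ for all unit vectors.

Finally, all but the $m$ largest eigenvalues of a state $GG^\dagger$ are at most $1/(m+1)$, and their total weight is $1-\|G\|_{(m)}^2\ge1-\|G\|_{(m)}$. The left side of (\ref{avg}) is therefore at least $(1-6/\Lambda)\log(m+1)$. Since $\ell-6\log\Lambda\le\log(m+1)\le\Lambda$, the claim follows.
\end{proof}

Now let $\psi$ be a pure multipartite state, and fix an orthonormal basis for each party. For a party $j$ and a set $X$ of other parties, we call the pair $(X,j)$ \emph{flat with value $\ell$} if every outcome of the basis measurement of $j$ leaves $X$ maximally mixed on a subspace of dimension $2^\ell$. The basis need not be a good measurement for $\psi$. The next lemma makes it one.

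\begin{lemma}\label{l:force}
Let $\psi$ be a pure state of $N\ge3$ parties, each of which is maximally mixed and has a fixed basis. Suppose that $\psi$ has at most $\Lambda$ qubits in total, where $\Lambda\ge N$ is an integer, and put $K=24\Lambda^4$. There is a pure state $\psi'$, with local dimensions larger by the factor $K^{N-1}$, such that:

(i) $0\le S(X)_{\psi'}-S(X)_\psi\le N\log K$ for every set $X$;

(ii) $|M(X|j)_{\psi'}-\ell|\le2\log K$ for every flat pair $(X,j)$ with value $\ell$;

(iii) $M(X|Y)_{\psi'}\le M(X|Y)_\psi$ whenever $Y$ contains at least two parties.
\end{lemma}

\begin{proof}
For each $j$, write $\psi=d_j^{-1/2}\sum_x|x\rangle_j\otimes W_j|x\rangle$ in the fixed basis. The map $W_j$ is an isometry because $j$ is maximally mixed. There are at most $2^{N-1}$ flat pairs $(X,j)$, and $2^{N-1-\Lambda}<1$. By Lemma~\ref{l:signs}, we can choose diagonal sign matrices $U^{(j)}_1,\dots,U^{(j)}_K$ for which (\ref{avg}) holds for all of these pairs.

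Let $\mathbf k=(k_1,\dots,k_N)$ be a list of keys in $\{1,\dots,K\}$, and let $\mathbf k_{\hat\jmath}$ be the list with $k_j$ omitted. Give party $j$ a register $j'$ that holds all keys except its own:
\begin{equation}
\psi'=K^{-N/2}\sum_{\mathbf k}\Big(\bigotimes_jU^{(j)}_{k_j}\Big)\psi\otimes\bigotimes_j|\mathbf k_{\hat\jmath}\rangle_{j'} .
\end{equation}
Any two parties together hold all the keys. We shall use the fact that local measurements cannot increase the average entanglement of a pure state.

(i) If all parties measure their keys, they are left with $\psi$ up to local unitaries. This gives the lower bound. Dephasing the key registers of $X$ cannot lower its entropy, and it leaves $X$ in a mixture of $K^N$ states of entropy $S(X)_\psi$. This gives the upper bound.

(ii) Suppose that $j$ measures its keys and its fixed basis. Up to local unitaries, the other parties are left with $W_j|x\rangle$ tensored with a GHZ state of the key $k_j$. Hence $M(X|j)_{\psi'}\le\ell+\log K$.

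Conversely, take any rank-one POVM element of $j$, with vector $\sum_{\mathbf k_{\hat\jmath}}\phi_{\mathbf k_{\hat\jmath}}\otimes|\mathbf k_{\hat\jmath}\rangle$. It leaves the other parties in a pure state. Let them measure their keys. Since $N\ge3$, this determines all of $\mathbf k$. Up to local unitaries, their unnormalized state is then
\[
W_jU^{(j)}_{k_j}\,\overline{\phi_{\mathbf k_{\hat\jmath}}},
\]
where the bar denotes complex conjugation. The norm of this vector does not depend on $k_j$, so $k_j$ is uniform given $\mathbf k_{\hat\jmath}$. By (\ref{avg}), the average entropy of $X$ after the keys are measured is at least $\ell-6\log\Lambda-6\ge\ell-2\log K$. The entropy of $X$ before the keys are measured is no smaller. This holds for every POVM element, so $M(X|j)_{\psi'}\ge\ell-2\log K$.

(iii) The group $Y$ measures all the keys, undoes its own sign matrices, and performs the measurement that is optimal for $\psi$. The conditional states of $X$ are those of $\psi$, up to local unitaries and key registers in known states.
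\end{proof}

The errors in Lemma~\ref{l:force} are only logarithmic in the number of qubits. They can be removed in the limit by dilution, a device familiar from entropy cones \cite{ZY,Pippenger}. Fix a list of quantities, each a linear combination of the $S(X)$ and $M(X|Y)$. Call a vector $z$ a \emph{rate} if there are states whose values are $Lz+o(L)$ as $L\to\infty$.

\begin{lemma}\label{l:mix}
Every nonnegative linear combination of rates is attainable. This holds for pure states, and also for mixed states.
\end{lemma}

\begin{proof}
For mixed states, count a purifying system as one more party. Let the pure state $\psi_t$ have values $Lz_t+o(L)$, for $t=1,\dots,p$, and let $\psi_0$ be a product state. Given $c_t\ge0$, put $\lambda_t=c_t/L$ and $\lambda_0=1-\sum_{t\ge1}\lambda_t$. Consider the state $\sum_t\sqrt{\lambda_t}\,|t\rangle^{\otimes N}\otimes\psi_t$, in which every party has a copy of $t$. For every nonempty proper subset $X$ and every nonempty $Y$ disjoint from it,
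\[
S(X)=H(\lambda)+\sum_t\lambda_tS(X)_{\psi_t},\qquad M(X|Y)=\sum_t\lambda_tM(X|Y)_{\psi_t},
\]
where $H$ is the Shannon entropy. Both sides of the second equation vanish if $XY$ is the whole system. Otherwise $\rho_{XY}$ is a mixture with $t$ recorded on both sides. Then ``$\le$'' follows by measuring $t$ first, and ``$\ge$'' follows from concavity. Since $H(\lambda)\to0$, the values converge to $\sum_tc_tz_t$.
\end{proof}

\subsection{All relations for three parties}

\begin{thm}\label{t:three}
A vector $(a,b,c,e_A,e_B,e_C)$ is attainable by tripartite pure states if and only if
\begin{equation}\label{box}
\max\{0,\,b-a,\,c-a\}\le e_A\le\min\{b,c\},
\end{equation}
together with the two cyclic permutations of this condition. Moreover, every such vector is within $\eta=O(\log(2+a+b+c))$, in each coordinate, of the values of a pure state with $\log d_A\le a+\eta$, $\log d_B\le b+\eta$ and $\log d_C\le c+\eta$. The order of $\eta$ cannot be improved.
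\end{thm}

\begin{proof}
The bounds (\ref{box}) are known (see, e.g., Ref.~\cite{CL}). They follow from (\ref{six}), since $E$, $J$ and $D$ are nonnegative.

For the converse, assume without loss of generality that $a\ge b\ge c$. The three lower bounds are then $q_A=0$, $q_B=a-b$ and $q_C=a-c$. Put $\gamma=b+c-a$, which is nonnegative because $a-b\le e_B\le c$. We have $a=q_B+q_C+\gamma$, and (\ref{box}) reads
\[
q_A\le e_A\le q_A+\gamma+\min\{q_B,q_C\}.
\]
Both statements also hold after cyclic permutation. By changing all coordinates by $O(1)$, we may assume that $q_A,q_B,q_C,\gamma,e_A,e_B,e_C$ are integers.

Let $\psi$ consist of $\gamma$ three-qubit GHZ states and of $q_A$, $q_B$, $q_C$ Bell pairs shared by $BC$, $AC$, $AB$, respectively. Its local entropies are $a,b,c$, and each party is maximally mixed. Write $e_A=q_A+r+r'$ with integers $0\le r\le\gamma$ and $0\le r'\le\min\{q_B,q_C\}$. Define the basis of $A$ as follows. It measures $r$ of its GHZ qubits in the Hadamard basis. It makes $r'$ Bell measurements, each on one qubit entangled with $B$ and one entangled with $C$. It measures all other qubits in the computational basis. Every outcome leaves $B$ and $C$ with exactly $e_A$ Bell pairs, up to local unitaries. So $(B,A)$ is flat with value $e_A$. Choose the bases of $B$ and $C$ in the same way.

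Lemma~\ref{l:force}, with $\Lambda=\max\{3,a+b+c\}$, and Eq.~(\ref{KW}) now give a state with the stated error and dimensions. Applied to large multiples of the given vector, this shows that the vector is a rate. It is attainable by Lemma~\ref{l:mix}.

To show that the error is optimal, we use the link between fidelity and pure-state decompositions \cite{SKB}. Let $\sigma=\rho_B\otimes\rho_C$ and $F=\|\sqrt{\rho_{BC}}\sqrt\sigma\|_1$. The relative entropy is at least $-2\log F$ \cite{ML}, so $F^2\ge2^{-I(B:C)}$. Purify $\sigma$ using its product eigenbasis. By Uhlmann's theorem, there is a decomposition $\{p_m,\chi_m\}$ of $\rho_{BC}$ with $\sum_m\sqrt{p_m\sigma_m\mu_m}\ge F$. Here $\sigma_m$ are the eigenvalues of $\sigma$, and $\mu_m$ is the largest Schmidt weight of $\chi_m$. By the Cauchy--Schwarz inequality, $\sum_mp_m\mu_m\ge F^2$. The entanglement of $\chi_m$ is at most $1+(1-\mu_m)\log d_B$, so
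\begin{equation}
E(B:C)\le1+\big(1-2^{-I(B:C)}\big)\log d_B .
\end{equation}
The vector $(2L,L,L,L,L,L)$ satisfies (\ref{box}). A state within $\eta$ of it has $I(B:C)\le3\eta$. If also $\log d_B\le L+\eta$, then $L-\eta\le1+(1-2^{-3\eta})(L+\eta)$. Hence $L\le(2\eta+1)2^{3\eta}$, and $\eta=\Omega(\log L)$.
\end{proof}

Thus, once the local entropies are fixed, the three entanglements of formation vary independently over a box. The random states of Refs.~\cite{HLW,Lancien} approach the corner where all three are largest, and Bell pairs with GHZ states give the opposite corner. In terms of the deficits, Theorem~\ref{t:three} says that
\begin{equation}
|b-c|-a\le\Dr_A\le a+b+c-2\max\{a,b,c\},
\end{equation}
that $\Dr_A,\Dr_B,\Dr_C$ fill their three intervals independently, and that the other deficits are then fixed by (\ref{liu}). The finite error estimate shows that this description is accurate to $O(\log\log d)$ bits in dimension $d$, without any dilution.

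\section{Necessary and sufficient criteria for the correlations of one party in a multipartite system}

We now consider a party $A$ and $n\ge2$ others. For $T\subseteq[n]=\{1,\dots,n\}$, let $B_T$ be the group of parties $B_i$ with $i\in T$, and let $T^c=[n]\setminus T$. We record
\begin{equation}
s=S(A),\quad v_T=J(B_T|A),\quad y_T=D(B_T|A),\quad u_i=J(A|B_i),\quad x_i=D(A|B_i),
\end{equation}
for all groups $T$ and all $i$. We put $v_\emptyset=y_\emptyset=0$, and write $v_i,y_i$ when $T=\{i\}$. These data determine $\Dr_A$ for the whole system and for every subsystem that contains $A$. For pure states they also determine $\Dl_A$.

\begin{thm}\label{t:star}
A vector $(s,v,y,u,x)$ is attainable by mixed states if and only if

(a) $v_T\le v_{T'}$ and $y_T\le y_{T'}$ whenever $T\subseteq T'$;

(b) $v_T+y_{T^c}\le s$ for all $T\subseteq[n]$;

(c) $u_i+x_i=v_i+y_i$, $0\le u_i\le s$ and $x_i\ge0$ for all $i$.

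\noindent It is attainable by pure states if and only if, in addition, equality holds in (b) for all $T$.
\end{thm}

\begin{proof}
Condition (a) is monotonicity under discarding. For pure states, equality in (b) is Eq.~(\ref{KW}). For mixed states, (b) follows by purifying and then discarding the purifying system. The equation in (c) gives two expressions for $I(A:B_i)$, and the bounds follow from (\ref{JD}).

We prove sufficiency first for pure states. Round $s$ and all $v_T$ down, redefine $y$ by equality in (b), and move each $u_i$ to the nearest admissible integer. This preserves the conditions and changes each coordinate by $O(1)$. So we may assume that all coordinates are integers.

\emph{The state.} It has $s$ layers, each a coherent version of a standard secret sharing scheme \cite{BL}. For $t=1,\dots,s$, let $\mathcal F_t$ be the family of minimal sets $F$ with $v_F\ge t$. Since $v_\emptyset=0$ and $v_{[n]}=s$, this family is nonempty and its members are nonempty. Put
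\begin{equation}
\psi_t=\frac1{\sqrt2}\sum_{z=0,1}|z\rangle_{A_t}\otimes\bigotimes_{F\in\mathcal F_t}|P_z\rangle_F,\qquad
|P_z\rangle_F=\frac{|+\rangle^{\otimes|F|}+(-1)^z|-\rangle^{\otimes|F|}}{\sqrt2}.
\end{equation}
The qubit $A_t$ belongs to $A$. Each $B_i$ with $i\in F$ holds one qubit of $|P_z\rangle_F$, which we call a share. The state $|P_z\rangle_F$ is the uniform superposition of the bit strings of parity $z$. Its reduced state on a nonempty proper subset of $F$ is an equal mixture of two orthogonal states, and does not depend on $z$.

For each share of $B_i$, add an auxiliary Bell pair between $B_i$ and $B_{i+1}$, with indices modulo $n$. Let $\psi$ be the tensor product of all layers and all auxiliary pairs. The number of qubits is at most $s$ times a constant that depends on $n$.

Every party is maximally mixed. This is clear for $A$. If $\{i\}\in\mathcal F_t$, then no other member of $\mathcal F_t$ contains $i$, and the only share of $B_i$ in this layer is a copy of $z$. Otherwise the shares of $B_i$ lie in distinct blocks of size at least two, so they are maximally mixed for each $z$.

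\emph{The basis of $A$.} We take the computational basis. Each conditional state of $B_T$ is a tensor product of states that are maximally mixed on their supports, with ranks independent of the outcome. So $(B_T,A)$ is flat. In layer $t$, the two conditional states of $B_T$ are orthogonal if $T$ contains a member of $\mathcal F_t$, that is, if $v_T\ge t$. Otherwise they are equal. The value of the pair is therefore $S(B_T)_\psi-v_T$.

\emph{The basis of $B_i$.} The number of layers with $t\le v_i$ or $t>s-y_i$ is $\min\{s,v_i+y_i\}$. By (c), we can select $u_i$ of them. In a selected layer with $t\le v_i$, the party $B_i$ holds a copy of $z$ and measures it. In any other selected layer we have $v_{[n]\setminus\{i\}}=s-y_i<t$, so every member of $\mathcal F_t$ contains $i$. Then $\psi_t$ is invariant under a simultaneous bit flip of $A_t$ and of all shares of $B_i$, and $B_i$ measures these shares in the Hadamard basis. In both cases $A_t$ is left pure.

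In a layer that is not selected, $B_i$ measures each share together with its auxiliary qubit in the Bell basis. This teleports the share to $B_{i+1}$ and leaves $A_t$ maximally mixed. All remaining qubits of $B_i$ are measured in the computational basis. Hence $(A,B_i)$ is flat with value $s-u_i$.

Lemma~\ref{l:force} now gives a pure state for which $s$, $v_T$ and $u_i$ have the required values up to $O(\log(2+s))$, with a constant that depends only on $n$. The same holds for $y_T$ and $x_i$, by the equations in (b) and (c). Applying this to large multiples, we see that the given vector is a rate. It is attainable by Lemma~\ref{l:mix}.

For mixed states, introduce a party $B_{n+1}$ and extend $v$ by
\[
v_{T\cup\{n+1\}}=s-y_{[n]\setminus T},\qquad T\subseteq[n].
\]
The extension is monotone by (a) and (b), and $v_{[n+1]}=s$. Equality in (b) for $n+1$ parties defines an extension of $y$ that agrees with the given $y$ on subsets of $[n]$. Set $u_{n+1}=0$ and $x_{n+1}=v_{n+1}+y_{n+1}$, apply the result for pure states, and discard $B_{n+1}$.
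\end{proof}

For a pure state, then, the discord $D(B_T|A)$ can be any monotone function of the group $T$ that runs from $0$ to $S(A)$. This function fixes the mutual informations $I(A:B_i)$. After that, each discord in the opposite direction can be chosen independently between $\max\{0,I(A:B_i)-S(A)\}$ and $I(A:B_i)$. The multipartite identity of Ref.~\cite{Liu} for the change of $\Dr_A$ when $B_n$ is removed is the case $T=\{n\}$ of equality in (b).

\section{The connection of the two deficits in a multipartite system}

\subsection{The deficits of one party}

For mixed states, $\Dl_A$ involves a joint measurement on $B=B_1\cdots B_n$, which is not among the data of Theorem~\ref{t:star}. We can nevertheless find its exact relation to $\Dr_A$.

\begin{thm}\label{t:polygon}
Let $n\ge2$ and $s=S(A)$. A vector $(s,\Dl_A,\Dr_A)$ is attainable by pure states if and only if
\begin{equation}\label{square}
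(1-n)s\le\Dl_A\le s,\qquad(1-n)s\le\Dr_A\le s .
\end{equation}
It is attainable by mixed states if and only if
\begin{gather}
(1-n)s\le\Dr_A\le s,\qquad\Dl_A\ge-ns,\label{pent1}\\
\Dr_A-\Dl_A\le ns,\qquad n\Dl_A-\Dr_A\le(2n-1)s .\label{pent2}
\end{gather}
\end{thm}

\begin{proof}
Within this proof, let $u=J(A|B)$, $x=D(A|B)$, $v=J(B|A)$ and $y=D(B|A)$. Then $u+x=v+y$, and $u,v,y\le s$. Also $u_i\le u$, $v_i\le v$ and $y_i\le y$. By (a)--(c), with indices modulo $n$,
\[
0\le\sum_ix_i\le\sum_i(v_i+y_{i+1})\le ns,\qquad0\le\sum_iy_i\le ny .
\]
This gives (\ref{pent1}). It also gives (\ref{square}), because $x=y=s$ for a pure state. Next,
\[
\Dr_A-\Dl_A=(u-v)+\sum_i(v_i-u_i)\le s+(n-1)v\le ns .
\]
Finally, $y_i\le u_i+x_i\le u+nx_i$, and so
\[
n\Dl_A-\Dr_A=nx-y+\sum_i(y_i-nx_i)\le n(x+u)-y=nv+(n-1)y\le(2n-1)s .
\]

Both regions are cones over their sections at $s=1$. In the coordinates $(\Dl_A,\Dr_A)$, the first section is the square $[1-n,1]^2$. The second is the pentagon with vertices
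\[
(2,1),\quad(1-n,1),\quad(-n,0),\quad(-n,1-n),\quad(1,1-n).
\]
By Lemma~\ref{l:mix}, it suffices to show that all vertices are rates.

Take $L$ copies of the GHZ state of $A,B_1,\dots,B_n$, and apply Lemma~\ref{l:force}. All nonempty proper subsets have entropy $L+O(\log L)$. Hence $D(X|Y)=M(X|Y)+O(\log L)$ whenever $XY$ is not the whole system. For a single measured party, this is $O(\log L)$ if we prescribe the computational basis, and $L+O(\log L)$ if we prescribe the Hadamard basis. One choice for $A$ and one common choice for all $B_i$ give the four corners of the square. Two of them are vertices of the pentagon.

Next, use GHZ states with one more party, and discard that party at the end. Prescribe the Hadamard basis for all $B_i$. Then $D(A|B_i)=L+O(\log L)$, while $D(A|B)=O(\log L)$ by part (iii) of Lemma~\ref{l:force}. The two choices for $A$ give $(-n,0)$ and $(-n,1-n)$.

For the last vertex, apply Theorem~\ref{t:three} to the vector $(L,2L,L,L,L,L)$ and discard $C$. By (\ref{six}), we obtain a state of $A$ and a system $Q$ with $S(A)=L$, $D(A|Q)=2L$ and $D(Q|A)=L$, up to $O(\log L)$. Apply a uniformly random Weyl operator to $Q$. Give $Q$ to $B_1$ and the classical label of the operator to $B_2$, and let the other $B_i$ be trivial. Each $B_i$ is uncorrelated with $A$. A unitary on $B_1B_2$ restores the original state together with an uncorrelated label. This gives the vertex $(2,1)$.
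\end{proof}

For pure states, the two deficits of the same party are thus completely independent. One can be maximally monogamous while the other is maximally polygamous. For mixed states they are not independent, and the two inequalities (\ref{pent2}) are the entire connection between them.

\subsection{The deficits of all parties}

The identity (\ref{liu}) relates the deficits of different parties. We now show what remains of it for pure states of $N$ parties.

\begin{thm}\label{t:all}
For $N=3$, a vector of the six deficits is attainable by pure states if and only if it satisfies (\ref{liu}) and its permutations. For $N\ge4$, a vector of the $2N$ deficits is attainable by pure states if and only if
\begin{equation}\label{sum}
\sum_j\Dl_j=\sum_j\Dr_j .
\end{equation}
\end{thm}

\begin{proof}
Let $N=3$. By Theorem~\ref{t:three} with $a=b=c$, every vector $(\Dr_A,\Dr_B,\Dr_C)$ in $[-a,a]^3$ is a rate. Since $a$ is arbitrary and (\ref{liu}) fixes the other three deficits, the first claim follows.

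For any $N$, both sides of (\ref{sum}) equal $\sum_jS(j)-\sum_{i\ne j}D(i|j)$. Conversely, let $N\ge4$, and place a tripartite state on distinct parties $i,j,k$, leaving the others trivial. Let $\xi_{j;ik}$ be the vector with $\Dr_j=1$, $\Dl_i=\Dl_k=\frac12$ and all other coordinates zero. By the first part, both $\xi_{j;ik}$ and $-\xi_{j;ik}$ are rates. By Lemma~\ref{l:mix}, the linear span of all these vectors is attainable.

For any $i\ne i'$, there are two further parties $j,k$. The difference $\xi_{j;ik}-\xi_{j;i'k}$ has $\Dl_i=\frac12$, $\Dl_{i'}=-\frac12$ and no other nonzero coordinate. These differences span a space of dimension $N-1$. Adding one vector $\xi_{j;ik}$ for each $j$ raises the dimension to $2N-1$. The span is therefore the hyperplane (\ref{sum}).
\end{proof}

The conservation laws of Refs.~\cite{Fanchini,Ferreira} allow arbitrary groups on both sides of a discord. For linear identities we can treat this generality too, and qubits suffice.

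\begin{thm}\label{t:laws}
The functions $E(X:Z)$, indexed by the unordered pairs of disjoint nonempty sets of parties, are linearly independent on the pure states of $N$ qubits. Consequently, every linear identity among the entropies, entanglements of formation, classical correlations and discords of groups that holds for all pure states follows from the definitions, Eq.~(\ref{KW}) and $S(X)=E(X:X^c)$.
\end{thm}

\begin{proof}
Fix positive numbers $p_1,\dots,p_N$ and put $p_X=\sum_{i\in X}p_i$. The products $p_Xp_Z$ are distinct polynomials, so we can choose the $p_i$ to make their values $t_\alpha$ distinct. Here $\alpha$ labels the pairs $\{X,Z\}$. For small $\epsilon>0$, consider the W-class state in which the string with a single $1$ at position $i$ has amplitude $\sqrt{\epsilon p_i}$, and the remaining amplitude is on $|0\cdots0\rangle$.

Each group is effectively a qubit \cite{KS}. The state of $X$ and $Z$ is $|\chi\rangle\langle\chi|$ plus a multiple of $|00\rangle\langle00|$, where $\chi=\beta|00\rangle+\sqrt{\epsilon p_X}|10\rangle+\sqrt{\epsilon p_Z}|01\rangle$ for some $\beta$. In any decomposition, the unnormalized vectors have the form $\zeta\chi+\zeta'|00\rangle$ with $\sum|\zeta|^2=1$. The concurrence is therefore $2\epsilon\sqrt{p_Xp_Z}$. By Wootters' formula \cite{Wootters}, $E(X:Z)=\mathcal E(\tau t_\alpha)$, where $\tau=\epsilon^2$ and
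\[
\mathcal E(t)=-\lambda\log t+(2\lambda-1)\log(1-\lambda),\qquad\lambda=\lambda(t)=\tfrac12\big(1-\sqrt{1-4t}\big).
\]
This is the binary entropy of $\lambda$, rewritten using $\lambda(1-\lambda)=t$.

Suppose that $\sum_\alpha c_\alpha\mathcal E(\tau t_\alpha)=0$ for all small $\tau>0$. Put $f(\tau)=\sum_\alpha c_\alpha\lambda(\tau t_\alpha)$. Then $f(\tau)\log\tau$ agrees with a function that is analytic at $0$. Since $f$ is also analytic there, it must vanish identically. The Taylor coefficients of $\lambda$ of all orders $k\ge1$ are positive, being Catalan numbers. Hence $\sum_\alpha c_\alpha t_\alpha^k=0$ for all $k\ge1$. The $t_\alpha$ are distinct and positive, so all $c_\alpha$ vanish by the Vandermonde determinant.

The relations listed in the theorem express each quantity as a linear combination of the $E(X:Z)$. By independence, a valid identity becomes $0=0$ after this substitution.
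\end{proof}

\section{Summary and discussion}

We have replaced the known identities between the two monogamy deficits by a complete description of their range. For tripartite pure states, all entropies and discords are governed by the cone (\ref{box}). For more parties, the correlations of one party are governed by the three conditions of Theorem~\ref{t:star}. The two deficits of a party are independent for pure states and are tied by (\ref{pent2}) for mixed states. With four or more parties, the only relation among all deficits of a pure state is the sum rule (\ref{sum}). Theorems~\ref{t:three}--\ref{t:all} concern relations that hold in every dimension. In a fixed small dimension there are additional constraints, such as the one in Ref.~\cite{Bai}.

We have not classified the joint range when the quantities $J(A|B_T)$ for all groups $T$ are added to the data of Theorem~\ref{t:star}. Monotonicity and the elementary bounds are then not enough, because every state satisfies
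\begin{equation}\label{extra}
J(A|B_1B_2)\ge J(A|B_1)+J(A|B_2)-J(B_1|A)-D(B_2|A).
\end{equation}
To see this, let $P$ and $Q$ be the outcomes of optimal measurements on $B_1$ and $B_2$. Then
\[
J(A|B_1B_2)\ge I(A:PQ)=D(PQ|A)+J(PQ|A)\ge D(P|A)+J(Q|A).
\]
Data processing gives $D(P|A)\ge J(A|B_1)-J(B_1|A)$ and $J(Q|A)\ge J(A|B_2)-D(B_2|A)$, which proves (\ref{extra}). For example, take $n=2$, $s=2$, $v_1=y_2=x_1=x_2=0$, and all other data of Theorem~\ref{t:star} equal to $1$. These values are attainable. Monotonicity requires only $J(A|B_1B_2)\ge1$, whereas (\ref{extra}) forces $J(A|B_1B_2)=2$. Finding all inequalities for joint measurements on groups is a natural next step.

\end{document}
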